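\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ow}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title[Convexity of closed unitary orbits]{Convexity of closed unitary orbits in von Neumann algebras}
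\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47C15; Secondary 46L10, 46L36}
\keywords{unitary orbit, convexity, full factor, property $\Gamma$, McDuff factor, divisible operator}

\begin{abstract}
We determine the von Neumann algebras with separable predual in which all $\sigma$-weakly closed unitary orbits are convex, answering a question of Sherman. For factors other than $\C$ there is a dichotomy. If the factor is not full, every closed orbit is convex. If it is full, the operators with convex closed orbit are nowhere dense in norm. In a $\text{II}_1$ factor one normal matrix decides the matter: the closed orbit of $\diag(i,1,-1,0,0,0)$ is convex exactly when the factor has property $\Gamma$.

We also show that in a McDuff $\text{II}_1$ factor the $\sigma$-weakly closed orbit of any operator is the \emph{norm} closed convex hull of its orbit, with a universal bound on the number of terms needed. This solves a problem of Hiai and Nakamura for these factors, including the hyperfinite one.
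\end{abstract}

\maketitle

\section{Introduction}

The unitary conjugates of a nonscalar matrix lie on a Euclidean sphere, so they never form a convex set. In infinite dimensions a weak closure can fill in the sphere. For example, the projections of trace $\frac12$ in a $\text{II}_1$ factor are $\sigma$-weakly dense in the convex set of positive contractions of trace $\frac12$. For an element $x$ of a von Neumann algebra $\M$, put
$$\U(x)=\{uxu^*\mid u\in\U(\M)\},\qquad \Ow(x)=\overline{\U(x)}^{\,\sigma-w}.$$
Sherman's study of divisible operators was motivated by

\begin{question}[{\cite[Question 1.3]{S}}]\label{Q}
When is $\Ow(x)$ convex?
\end{question}

The evidence in \cite{S} suggested that type I might be the only obstruction. By a theorem of Akemann and Sherman, $\Ow(x)$ is convex for every self-adjoint $x$ in a factor of type II or III (see \cite[Theorem 4.1]{S}). It is also convex whenever $x$ is a norm limit of \emph{$\aleph_0$-divisible} operators, meaning operators whose relative commutant unitally contains $\B(\ell^2)$ (\cite[Theorem 4.2]{S}). Sherman asked whether convexity can fail in any factor not of type I, and he pointed out that norm density of the $\aleph_0$-divisible operators would settle type III.

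It turns out that the deciding property is fullness. Recall that a bounded sequence $(x_n)$ in $\M$ is \emph{centralizing} if $\|x_n\varphi-\varphi x_n\|\to0$ for all $\varphi\in\M_*$. A factor with separable predual is \emph{full} if every centralizing sequence differs from a sequence of scalars by a $\sigma$-strong* null sequence (\cite{C1}). Type I factors and free group factors are full, and there are full factors of type III. A $\text{II}_1$ factor is full exactly when it lacks property $\Gamma$.

\begin{theorem}\label{T:main}
Let $\M$ be a von Neumann algebra with separable predual.
\begin{enumerate}
\item If no direct summand of $\M$ is a full factor other than $\C$, then $\Ow(x)$ is convex for every $x\in\M$.
\item Otherwise, the operators $x$ for which $\Ow(x)$ is convex form a closed nowhere dense subset of $\M$ in the norm topology.
\end{enumerate}
\end{theorem}

Part (1) is a short Lyapunov-type argument; the substance is in (2). In a full factor the center of the algebra, acting as a set of scalars, behaves like an atom, and the problem is to make a single operator detect this atom. We do so with an arbitrarily small perturbation, placed at the two ends of the spectrum of the real part.

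In type II the Akemann--Sherman theorem already fails for normal operators with four points in their spectrum.

\begin{theorem}\label{T:normal}
Let $\M$ be a type II factor with separable predual. Embed $\MM_6$ in $\M$ so that its unit is a nonzero finite projection, and let
$$x=\diag(i,1,-1,0,0,0).$$
Then $\Ow(x)$ is convex if and only if $\M$ is not full.
\end{theorem}

Table 1 collects the answers for factors. Its first column is the Akemann--Sherman theorem, and the entry for normal operators in type III comes from \cite[Lemma 2.2 and Theorem 4.2]{S}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Factor & self-adjoint $x$ & normal $x$ & all $x$\\ \hline
type I, $\neq\C$ & N & N & N\\ \hline
full, type II & Y & N & N\\ \hline
full, type III & Y & Y & N\\ \hline
not full & Y & Y & Y\\ \hline
\end{tabular}
\caption{Is $\Ow(x)$ convex for every $x$ in the given class?}
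\end{center}
\end{table}

When $\Ow(x)$ is convex, it is the $\sigma$-weakly closed convex hull of $\U(x)$. Hiai and Nakamura proved that for self-adjoint $x$ this hull is also the norm closure of $\conv\U(x)$ (\cite[Theorem 6.4]{HN}). The corresponding problem for general $x$ goes back to their paper (\cite[p.~36]{HN}) and is recorded as open in \cite{PS}. We solve it for $\text{II}_1$ factors that are \emph{McDuff}, i.e., that tensorially absorb the hyperfinite $\text{II}_1$ factor $\R$.

\begin{theorem}\label{T:norm}
Let $\M$ be a McDuff $\text{II}_1$ factor with separable predual, and let $x\in\M$. Then
$$\Ow(x)=\overline{\conv\U(x)}^{\,\sigma-w}=\overline{\conv\U(x)}^{\,\|\,\|}.$$
More precisely, for every $y\in\Ow(x)$ and $n\geq1$ there are $n^3$ unitaries $u_i\in\M$ with
$$\Big\|y-\frac1{n^3}\sum_{i=1}^{n^3}u_ixu_i^*\Big\|\leq\frac{57\|x\|}{n}.$$
\end{theorem}

We do not settle the Hiai--Nakamura problem for other algebras. Nor do we give a test for convexity that applies to each individual operator in a full factor.

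\smallskip

Here are our conventions. The algebra $\M$ always has separable predual, so its $\sigma$-weak topology is metrizable on bounded sets and we may work with sequences. An arrow between operators denotes $\sigma$-weak convergence unless we say otherwise. We write $s_\ell$ and $s_r$ for left and right supports, $\tau$ for a trace, and $\|\cdot\|_2$ for its $L^2$ norm.

Fix a free ultrafilter $\omega$ on $\mathbb N$. We let $\M^\omega$ be the Ocneanu ultrapower (\cite{O,AH}), which is the tracial ultrapower when $\M$ is a finite factor. It contains $\M$, and taking $\sigma$-weak limits along $\omega$ defines a faithful normal conditional expectation $E:\M^\omega\to\M$. Every unitary in $\M^\omega$ is represented by a sequence of unitaries: lift a self-adjoint logarithm and exponentiate.

\smallskip

Finally, we indicate what is taken from earlier work. Fullness enters through two refinements of Connes's spectral gap theorem \cite{C2}, one due to Marrakchi \cite{M} and one to Shen and Shi \cite{SS}; both are stated in Section \ref{S:full}. Shen and Shi used theirs to show that the reducible operators are nowhere dense in a full $\text{II}_1$ factor, a result similar in form to Theorem \ref{T:main}(2). Our method for passing from weak convergence to asymptotic commutation is the one behind multiplicative domains and hyperrigidity (\cite{Ch,A}). In Section \ref{S:norm} we use Voiculescu's estimate for sums of free operators \cite{V}, and we glue unitaries along a block tridiagonal decomposition in the manner of Berg \cite{B}. For noncommutative Lyapunov theorems in general, see \cite{AA}.

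\section{Convexity from central sequences}

\begin{lemma}\label{L:closed}
The set $\{x\in\M\mid\Ow(x)\text{ is convex}\}$ is norm closed.
\end{lemma}

\begin{proof}
Suppose $u_nxu_n^*\to y$. Along a subsequence $u_nx'u_n^*$ converges to some $y'\in\Ow(x')$, and $\|y-y'\|\leq\|x-x'\|$. Thus the Hausdorff distance between $\Ow(x)$ and $\Ow(x')$ is at most $\|x-x'\|$. If $\Ow(x')$ is convex, it follows that $\conv\Ow(x)$ lies within $2\|x-x'\|$ of the norm closed set $\Ow(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(1)]
Write $\M$ as the direct sum of an algebra with diffuse center and countably many factors. On bounded sets the $\sigma$-weak topology is the product topology, so $\Ow(x)$ is the product of the closed orbits of the components of $x$. We may therefore assume that $\M$ has diffuse center or is a factor that is not full.

It suffices to find $t\in(0,1)$ such that
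\begin{equation}\label{E:t}
t\,u_1xu_1^*+(1-t)\,u_2xu_2^*\in\Ow(x),\qquad\forall u_1,u_2\in\U(\M).
\end{equation}
Indeed, taking limits then shows that $ty_1+(1-t)y_2\in\Ow(x)$ for all $y_1,y_2\in\Ow(x)$, and a closed set with this property is convex.

If the center is diffuse, choose central projections $p_n\to\frac12$. Conjugating $x$ by the unitaries $p_nu_1+(1-p_n)u_2$ gives \eqref{E:t} with $t=\frac12$.

If $\M$ is a factor that is not full, the centralizing sequences define a nontrivial von Neumann subalgebra of $\M'\cap\M^\omega$ (\cite{C1,O}). Let $p\neq0,1$ be a projection in it. Then $E(p)$ is central in $\M$, so it is a scalar $t$, and $0<t<1$ by faithfulness. The unitary $u=pu_1+(1-p)u_2$ is represented by unitaries of $\M$, so $E(uxu^*)\in\Ow(x)$. This element is the left-hand side of \eqref{E:t}.
\end{proof}

\section{Nonconvexity in full factors}\label{S:full}

We need two known results. In the first, $\N$ acts standardly on $L^2(\N)$.

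\begin{theorem}[{\cite[Theorem A]{M}}]\label{T:M}
A factor $\N$ is full if and only if $C^*(\N,\N')$ contains the compact operators on $L^2(\N)$.
\end{theorem}

Compressing to $L^2(p\N p)=pL^2(\N)p$ recovers the standard fact that nonzero corners of a full factor are full.

\begin{theorem}[{\cite[Section 4]{SS}}]\label{T:SS}
Let $\N$ be a full $\text{II}_1$ factor. There are $a_1,a_2\in\N$ and $\alpha>0$ such that
$$\|[a_1,z]\|_2+\|[a_2,z]\|_2\geq\alpha\|z-\tau(z)1\|_2,\qquad\forall z\in\N.$$
One may take $a_1,a_2$ to be both self-adjoint, or both unitary.
\end{theorem}

For bounded sequences, write $v_n\approx v_n'$ if $v_n-v_n'\to0$ $\sigma$-strongly. This relation survives multiplication on either side by a fixed operator. If $v_n\approx v_n'$ and $z_n\approx z_n'$, then $v_n^*az_n-v_n'^*az_n'\to0$ $\sigma$-weakly for every fixed $a$.

\begin{lemma}\label{L:isom}
Let $w$ be an isometry and let $v_n,v_n'$ be contractions with $v_n'^*wv_n\to w$. Then $wv_n\approx v_n'w$. The operators may be rectangular matrices over a von Neumann algebra.
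\end{lemma}

\begin{proof}
For any vector $\xi$,
$$\|wv_n\xi-v_n'w\xi\|^2\leq2\|\xi\|^2-2\operatorname{Re}\langle v_n'^*wv_n\xi\mid w\xi\rangle\to0.\qedhere$$
\end{proof}

\begin{definition}
Unitaries $w_1,\dots,w_r\in\N$ form a \textbf{test family} if there are no sequences of contractions $v_n,v_n'\in\N$ such that
\begin{equation}\label{E:test}
v_n^*w_jv_n\to w_j,\quad v_n'^*w_jv_n'\to w_j\quad(1\leq j\leq r),\qquad v_n^*v_n'\to0.
\end{equation}
\end{definition}

\begin{lemma}\label{L:test}
Every full factor has a test family. A full $\text{II}_1$ factor has one with $r=2$.
\end{lemma}

\begin{proof}
Let $\xi\in L^2(\N)$ be a unit vector and let $P$ be the projection onto $\C\xi$. By Theorem \ref{T:M} there are unitaries $w_j\in\N$ and elements $\rho_j\in\N'$ such that $T=\sum_{j=1}^rw_j\rho_j$ satisfies $\|T-P\|<\frac1{10}$.

Suppose \eqref{E:test} holds. Since $\langle w_1v_n\xi\mid v_nw_1\xi\rangle\to1$, we have $\|v_n\xi\|\to1$. By Lemma \ref{L:isom},
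$$Tv_n\xi-v_nT\xi=\sum_j(w_jv_n-v_nw_j)\rho_j\xi\to0\quad\text{in norm}.$$
Consequently
$$\limsup\|(1-P)v_n\xi\|=\limsup\|v_nP\xi-Pv_n\xi\|\leq\tfrac15.$$
The same holds for $v_n'$. As $P$ has rank one,
$$\liminf|\langle v_n'\xi\mid v_n\xi\rangle|\geq\tfrac{24}{25}-\tfrac1{25}>0,$$
which contradicts $v_n^*v_n'\to0$.

In type $\text{II}_1$, take $w_1,w_2$ to be the unitaries of Theorem \ref{T:SS}. Then \eqref{E:test} and Lemma \ref{L:isom} give $\|v_n-\tau(v_n)1\|_2\to0$ and $|\tau(v_n)|\to1$, and likewise for $v_n'$. Hence $|\tau(v_n^*v_n')|\to1$, again a contradiction.
\end{proof}

The next step is to store two copies of a test family in a few matrices. Let $w_1,\dots,w_r$ be a test family in $\N$, and set $m=2(r+2)$. Define a self-adjoint matrix $G\in\MM_{r+2}(\N)$, indexed by $0,1,\dots,r+1$, by
$$G_{0j}=G_{j0}=1\quad(1\leq j\leq r+1),\qquad G_{j,j+1}=G_{j+1,j}^*=w_j\quad(1\leq j\leq r),$$
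with all other entries zero. In $\MM_m(\N)=\MM_2(\MM_{r+2}(\N))$ put
\begin{equation}\label{E:g}
g=\begin{pmatrix}G&1\\1&G\end{pmatrix},\qquad g_0=\begin{pmatrix}G&0\\0&G\end{pmatrix}.
\end{equation}
Let $h\in\MM_m(\N)$ be diagonal, with $m$ distinct scalar entries from $(0,1)$, and let $k=(1-h^2)^{1/2}$.

\begin{lemma}\label{L:gadget}
There are no sequences of contractions $v_n,v_n'\in\MM_m(\N)$ with
$$v_n^*hv_n\to h,\qquad v_n'^*kv_n\to k,\qquad v_n'^*gv_n'\to g_0.$$
\end{lemma}

\begin{proof}
Suppose there are. The column $w=\binom hk$ is an isometry, and the first two limits say that $\diag(v_n,v_n')^*wv_n\to w$. Lemma \ref{L:isom} gives
$$hv_n\approx v_nh,\qquad kv_n\approx v_n'k.$$
The first relation extends to polynomials in $h$. One such polynomial is $k$, so $v_nk\approx v_n'k$, and $v_n\approx v_n'$ because $k$ is invertible. The diagonal matrix units are also polynomials in $h$, so $v_n$ is asymptotically equal to its diagonal part:
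$$v_n'\approx v_n\approx\diag(a_{0,n},\dots,a_{r+1,n},b_{0,n},\dots,b_{r+1,n}),$$
where the entries are contractions in $\N$.

Now read the third limit entry by entry. The $(0,j)$ entries of the first block give $a_{0,n}^*a_{j,n}\to1$, so $a_{j,n}\approx a_{0,n}$ by Lemma \ref{L:isom}. The $(j,j+1)$ entries then give $a_{0,n}^*w_ja_{0,n}\to w_j$ for $1\leq j\leq r$. In the same way the second block gives $b_{0,n}^*w_jb_{0,n}\to w_j$. Finally, the $(0,0)$ entry of the upper right block gives $a_{0,n}^*b_{0,n}\to0$. This is impossible for a test family.
\end{proof}

To insert these matrices into a given operator, we need two corners on which its imaginary part is nearly scalar and between which it vanishes.

\begin{lemma}\label{L:corners}
Let $\M$ be a factor of type II or III, let $b\in\M$ be self-adjoint, and let $q_+,q_-$ be orthogonal nonzero projections. For $\eps>0$ there are nonzero projections $f_\pm\leq q_\pm$ and real numbers $\beta_\pm$ such that
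$$\|f_\pm bf_\pm-\beta_\pm f_\pm\|\leq\eps,\qquad f_+bf_-=0.$$
These relations persist when $f_\pm$ are replaced by subprojections.
\end{lemma}

\begin{proof}
The last sentence is clear. Replacing $q_\pm$ by a spectral projection of $q_\pm bq_\pm$ in $q_\pm\M q_\pm$, we may assume the first relation holds for $q_\pm$. Let $c=q_+bq_-$. If $c=0$ we are done. Otherwise, since $\M$ has no minimal projections, we can write $s_r(c)=p_1+p_2$ with $p_1,p_2$ nonzero projections commuting with $|c|$. Then $(cp_1)^*(cp_2)=0$, so $f_+=s_\ell(cp_1)$ and $f_-=p_2$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(2)]
Convexity of $\Ow(x)$ passes to direct summands. In view of Lemma \ref{L:closed}, it is enough to show that in a full factor $\M\neq\C$, every $x$ is a norm limit of operators with nonconvex closed orbit. Write $x=a+ib$ with $a,b$ self-adjoint. After a small perturbation, $a$ has finite spectrum with at least two points.

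\smallskip

\emph{Type I.} Adding a small multiple of a rank one projection, we may assume that the largest eigenvalue $\lambda$ of $a$ is simple. Let $\mu$ be the next eigenvalue. Every conjugate of $a$ is at most $\mu+(\lambda-\mu)q$ for some rank one projection $q$, and $\sigma$-weak limits of rank one projections have rank at most one. So the real part of any element of $\Ow(x)$ is dominated by $\mu$ plus a positive operator of rank at most one. Let $u$ be the symmetry that exchanges unit eigenvectors for $\lambda$ and $\mu$ and fixes their orthogonal complement. The real part of $\frac12(x+uxu^*)$ equals $\frac12(\lambda+\mu)>\mu$ on a two-dimensional subspace. Hence this midpoint is not in $\Ow(x)$.

\smallskip

\emph{Types II and III.} Fix $\eps>0$. Let $q_+$ and $q_-$ be the spectral projections for the largest and smallest eigenvalues of $a$, and obtain $f_\pm$ and $\beta_\pm$ from Lemma \ref{L:corners}.

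We choose a corner $\N$ of $\M$ and a test family $w_1,\dots,w_r\in\N$ so that each of $f_+,f_-$ dominates $m=2(r+2)$ orthogonal projections equivalent to the unit of $\N$. In type III, take $\N=\M$ and any test family; all nonzero projections are equivalent, so the size of $r$ does not matter. In type II, take a finite corner small enough that eight copies of its unit fit under each of $f_\pm$, and use a test family with $r=2$. In both cases we obtain projections $e_\pm\leq f_\pm$ and, with $e=e_++e_-$, an identification
$$e\M e=\MM_2(\MM_m(\N))$$
under which $e_+$ and $e_-$ are the two diagonal units.

Let $g,g_0,h,k$ be as above, and pick $\delta>0$ with $\delta\left\|\left(\begin{smallmatrix}h&k\\k&g\end{smallmatrix}\right)\right\|\leq\eps$. Define
$$a'=a+\eps e_+-\eps e_-,\qquad b'=b-ebe+\begin{pmatrix}\beta_++\delta h&\delta k\\ \delta k&\beta_-+\delta g\end{pmatrix}.$$
Then $x'=a'+ib'$ satisfies $\|x'-x\|\leq3\eps$. We claim that $\Ow(x')$ is not convex.

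Let $z_0=\diag(1,-1)\in\MM_2(\MM_{r+2}(\N))$, so that $z_0$ commutes with $h$ and $k$, and $\frac12(g+z_0gz_0)=g_0$. The symmetry $z=\diag(z_0,z_0)+(1-e)$ commutes with $a'$. The midpoint $y=\frac12(x'+zx'z)$ therefore has
\begin{equation}\label{E:y}
\operatorname{Re}y=a',\qquad e(\operatorname{Im}y)e=\begin{pmatrix}\beta_++\delta h&\delta k\\ \delta k&\beta_-+\delta g_0\end{pmatrix}.
\end{equation}
Suppose that $u_n^*x'u_n\to y$ for some unitaries $u_n\in\M$.

The largest eigenvalue $\lambda$ of $a'$ has spectral projection $e_+$, and $\lambda-a'\geq\eps(1-e_+)$. Thus
$$0\leq\eps\,e_+u_n^*(1-e_+)u_ne_+\leq e_+u_n^*(\lambda-a')u_ne_+\to e_+(\lambda-a')e_+=0.$$
This says that $u_ne_+\approx v_n$, where $v_n=e_+u_ne_+$. Using the smallest eigenvalue, we get in the same way $u_ne_-\approx v_n'$, where $v_n'=e_-u_ne_-$. We regard $v_n$ and $v_n'$ as contractions in $\MM_m(\N)$; then $v_n^*v_n\to1$ and $v_n'^*v_n'\to1$.

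Compress the limit $u_n^*b'u_n\to\operatorname{Im}y$ by $e$, and use \eqref{E:y}. The scalar terms cancel, leaving
$$v_n^*hv_n\to h,\qquad v_n'^*kv_n\to k,\qquad v_n'^*gv_n'\to g_0.$$
This contradicts Lemma \ref{L:gadget}. So $y\notin\Ow(x')$, which proves the claim.
\end{proof}

Combined with \cite[Theorem 4.2]{S}, this shows that the route through divisibility proposed in \cite{S} cannot work for all type III factors.

\begin{corollary}
In a full type III factor with separable predual, the $\aleph_0$-divisible operators are nowhere dense in the norm topology.
\end{corollary}

\section{A normal operator that detects fullness}

The operators just constructed carry the test family inside themselves. A normal operator with finite spectrum has no room for this, so now the rigidity must be stored in the relative position of two of its conjugates. The following identity converts that position into a commutation relation.

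\begin{lemma}\label{L:comm}
Let $c$ be a positive invertible element of a von Neumann algebra with a faithful tracial state $\tau$. Suppose that $r,r'$ are projections with $(1-r')cr=0$ and $\tau(cr)=\tau(cr')$. Then $r$ commutes with $c$.
\end{lemma}

\begin{proof}
We have $r'cr=cr$, and so $rcr'=rc$. Therefore
$$\|c^{1/2}(r'-r)\|_2^2=\tau(cr')+\tau(cr)-\tau(r'cr)-\tau(rcr')=\tau(cr')-\tau(cr)=0.$$
Hence $r'=r$, and $cr=rcr$ is self-adjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:normal}]
By Theorem \ref{T:main}(1) we need only consider full $\M$. Let $p$ be the unit of the given copy of $\MM_6$, and normalize the trace of $\M$ so that $\tau(p)=1$. Write
$$p\M p=\MM_3(\widetilde\N),\qquad\widetilde\N=\MM_2\otimes\N,$$
where $\N$ is a full $\text{II}_1$ factor. Scaling and translating the self-adjoint pair of Theorem \ref{T:SS}, we obtain $c_2,c_3\in\N$ with
$$\tfrac14\leq c_2,c_3\leq\tfrac12,\qquad\{c_2,c_3\}'\cap\N^\omega=\C.$$
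Put $c_1=(1-c_2^2-c_3^2)^{1/2}$, and let $V$ be the column over $\widetilde\N$ with entries $c_1,c_2,c_3$. Thus $V^*V=1$. Consider the projections
$$P_1=VV^*,\qquad P_2=e_{22},\qquad P_3=e_{33}$$
in $\MM_3(\widetilde\N)$. Each has trace $\frac13$ and commutes with the tensor factor $\MM_2$. If $q$ is a minimal projection of this $\MM_2$, then
$$iP_1q+(P_2-P_3)(p-q)\qquad\text{and}\qquad iP_1(p-q)+(P_2-P_3)q$$
are normal, and each has the eigenvalues $i,1,-1$ on projections of trace $\frac16$. So both are conjugates of $x$. We show that their midpoint
$$y=\tfrac12(iP_1+P_2-P_3)$$
is not in $\Ow(x)$.

Suppose that conjugates $ig_{1,n}+g_{2,n}-g_{3,n}$ of $x$ converge to $y$. Here $g_{1,n},g_{2,n},g_{3,n}$ are orthogonal projections of trace $\frac16$, and
\begin{equation}\label{E:lim}
g_{1,n}\to\tfrac12P_1,\qquad g_{2,n}-g_{3,n}\to\tfrac12(P_2-P_3).
\end{equation}
The first limit gives $\tau(P_1g_{1,n})\to\frac16$. The second gives $\tau(P_2g_{2,n})-\tau(P_2g_{3,n})\to\frac16$. Since $\tau(P_2g_{2,n})\leq\frac16$ and $\tau(P_2g_{3,n})\geq0$, this forces $\tau(P_2g_{2,n})\to\frac16$. Similarly $\tau(P_3g_{3,n})\to\frac16$. Hence
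$$\|(1-P_j)g_{j,n}\|_2^2=\tfrac16-\tau(P_jg_{j,n})\to0,\qquad j=1,2,3.$$
It follows that the sequences $(P_jg_{j,n}P_j)_n$ represent orthogonal projections $f_j\leq P_j$ in $(p\M p)^\omega$. As $P_2\perp P_3$, \eqref{E:lim} yields $E(f_j)=\frac12P_j$ for each $j$.

Write $f_1=VrV^*$, and $f_j=e_{jj}\otimes r_j$ for $j=2,3$. Then $r,r_2,r_3$ are projections in $\widetilde\N^\omega$, and each has expectation $\frac12$. For $j=2,3$, the relation $f_jf_1=0$ reads $r_jc_jr=0$, and
$$\tau(c_jr)=\tfrac12\tau(c_j)=\tau(c_j(1-r_j)).$$
Lemma \ref{L:comm}, with $r'=1-r_j$, shows that $r$ commutes with $c_j$. Thus
$$r\in\{c_2,c_3\}'\cap(\MM_2\otimes\N^\omega)=\MM_2\otimes1.$$
But then $r=E(r)=\frac12$, which is not a projection.
\end{proof}

\begin{problem}
Is $\Ow(x)$ convex for every normal operator with three-point spectrum in a $\text{II}_1$ factor?
\end{problem}

\section{Convex hulls in the norm topology}\label{S:norm}

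A point of the $\sigma$-weakly closed convex hull of $\U(x)$ can be approximated in norm by convex combinations of conjugates, provided that we ignore a projection of small trace. The next result removes the exceptional projection. It needs the number of terms to stay bounded as the projection shrinks, but it needs no assumption on the $\text{II}_1$ factor.

\begin{proposition}\label{P:glue}
Let $x,y$ be contractions in a $\text{II}_1$ factor $\M$. Fix integers $K,L\geq1$ and $\eps>0$. Suppose that for every $\eta>0$ there are unitaries $u_1,\dots,u_K$ and a projection $q$ with
\begin{equation}\label{E:hyp}
\tau(q)<\eta,\qquad\Big\|\Big(\frac1K\sum_{i=1}^Ku_ixu_i^*-y\Big)(1-q)\Big\|\leq\eps.
\end{equation}
Then for every $\eps'>7(\eps+2/L)$, some average of $KL$ unitary conjugates of $x$ is within $\eps'$ of $y$ in norm.
\end{proposition}

\begin{proof}
The plan is to join a sequence of better and better solutions of \eqref{E:hyp} by a slow path, and to run along this path as we descend through smaller and smaller corners of $\M$.

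Fix a large integer $R$. Below, $O(1/R)$ stands for an operator whose norm is at most an absolute constant times $1/R$. Put
$$J(n)=nLR,\qquad C_n=\prod_{l=1}^{J(n)}\big(5+2KL(l+2)\big).$$
For each $n\geq1$, choose a $K$-tuple $u^{(n)}$ and a projection $q_n$ satisfying \eqref{E:hyp} with $\eta=2^{-n}/C_n$.

\smallskip

\emph{The path.} We define a path of $KL$-tuples of unitaries, arranged in $L$ groups of size $K$. At time $(n-1)L$ every group equals $u^{(n)}$. During the next $L$ units of time the groups move to $u^{(n+1)}$ one after another, each taking one unit. Any two unitaries of $\M$ are joined by a path $t\mapsto u\exp(ith)$ with $\|h\|\leq\pi$, so we can make every coordinate $\pi$-Lipschitz in norm.

Let $(U_{j,i})_{i=1}^{KL}$ be the tuple at time $j/R$, for $j=0,1,2,\dots$, and set
$$D_j=\frac1{KL}\sum_iU_{j,i}xU_{j,i}^*-y.$$
If $J(n-1)\leq j<J(n)$, then all groups but at most one equal $u^{(n)}$ or $u^{(n+1)}$. For such $j$,
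\begin{equation}\label{E:D}
\|D_jd\|\leq\eps+2/L\quad\text{for every projection $d$ orthogonal to $q_n$ and $q_{n+1}$.}
\end{equation}

\smallskip

\emph{The corners.} For $l\geq0$, let $S_l$ consist of $1,x,x^*,y,y^*$ and all $U_{j,i}$ and $U_{j,i}^*$ with $j\leq l+1$. These sets increase with $l$, and $|S_l|\leq5+2KL(l+2)$. Let $f_0=1$. For $j\geq1$, let $f_j$ be the supremum of the projections
$$s_\ell(A_jA_{j+1}\cdots A_{J(n)-1}\,q_n),\qquad J(n)\geq j,\quad A_l\in S_l.$$
The product is empty when $j=J(n)$. Since $1\in S_j$, the $f_j$ decrease. By construction,
\begin{equation}\label{E:f}
q_n\leq f_{J(n)},\qquad Af_{j+1}=f_jAf_{j+1}\quad(A\in S_j).
\end{equation}
Each $n$ contributes at most $C_n$ projections, each of trace at most $\tau(q_n)$. Hence
$$\tau(f_j)\leq\sum_{J(n)\geq j}2^{-n}\to0,$$
and the projections $d_j=f_j-f_{j+1}$ sum to $1$.

Let $A$ be one of $x$, $y$, $U_{j,i}$, or their adjoints. Applying \eqref{E:f} to $Ad_j$ when $l\leq j-2$, and to $A^*d_l$ when $l\geq j+2$, we find
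\begin{equation}\label{E:tri}
d_lAd_j=0\qquad\text{if }|l-j|>1.
\end{equation}
Also, if $J(n-1)\leq j<J(n)$, then $q_n,q_{n+1}\leq f_{j+1}$. So \eqref{E:D} gives
\begin{equation}\label{E:Dj}
\|D_jd_j\|\leq\eps+2/L,\qquad\forall j.
\end{equation}

We will use a simple estimate for band matrices. If $T_{lj}\in d_l\M d_j$ has norm at most $\gamma$ and vanishes for $|l-j|>c$, then $\sum T_{lj}$ defines an element of $\M$ of norm at most $(2c+1)\gamma$. To see this, sum along each diagonal separately.

\smallskip

\emph{The gluing.} Define
$$Z_i=\sum_{j\geq0}U_{j,i}d_j.$$
By \eqref{E:tri}, $Z_i$ is tridiagonal and $\|Z_i\|\leq3$. The entry $d_lZ_i^*Z_id_j=d_lU_{l,i}^*U_{j,i}d_j$ vanishes for $|l-j|>2$, and otherwise it is within $2\pi/R$ of $d_ld_j$. Therefore
$$\|Z_i^*Z_i-1\|\leq10\pi/R.$$
For large $R$ the polar part $V_i$ of $Z_i$ is an isometry, hence a unitary, and $V_i=Z_i+O(1/R)$.

Again by \eqref{E:tri},
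$$Z_i^*d_j-U_{j,i}^*d_j=\sum_{|l-j|\leq1}d_l(U_{l,i}^*-U_{j,i}^*)d_j=O(1/R).$$
So for $|l-j|\leq3$ we have
$$d_lZ_ixZ_i^*d_j=d_lU_{l,i}xU_{j,i}^*d_j+O(1/R)=d_lU_{j,i}xU_{j,i}^*d_j+O(1/R).$$
Let $T=\frac1{KL}\sum_iZ_ixZ_i^*-y$. Since $Z_i$, $x$ and $y$ are tridiagonal, $d_lTd_j$ vanishes for $|l-j|>3$. The remaining entries equal $d_lD_jd_j+O(1/R)$. By \eqref{E:Dj} and the band estimate,
$$\Big\|\frac1{KL}\sum_iV_ixV_i^*-y\Big\|\leq7(\eps+2/L)+\frac{C}{R}$$
for an absolute constant $C$. The number of unitaries does not depend on $R$, so we may take $R$ as large as we like.
\end{proof}

In a McDuff factor, the hypothesis of Proposition \ref{P:glue} can be met by sampling with freely independent central sequences.

\begin{lemma}\label{L:free}
Let $\M$ be a McDuff $\text{II}_1$ factor and $x\in\M$ a contraction. For $y_0\in\conv\U(x)$ and $K\geq1$, there are unitaries $u_1,\dots,u_K\in\M^\omega$ with
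$$\Big\|\frac1K\sum_{i=1}^Ku_ixu_i^*-y_0\Big\|\leq\frac4{\sqrt K}.$$
\end{lemma}

\begin{proof}
Write $y_0=\sum_{k=1}^mt_kv_kxv_k^*$, where the $v_k$ are unitaries and the $t_k$ are positive weights with sum one. Let $B$ be the tracial free product of $K$ copies $A_1,\dots,A_K$ of $\C^m$. The minimal projections $p_{ik}$ of $A_i$ are given trace $t_k$.

The algebra $B$ embeds in $\R^\omega$, preserving the trace (\cite{V}). In turn $\R^\omega$ embeds in $\M'\cap\M^\omega$: write $\M\cong\M\,\overline\otimes\,\R\,\overline\otimes\,\R\,\overline\otimes\cdots$ and place the $n$th term of a sequence in the $n$th copy of $\R$. Because $\M$ is a factor, $\M$ and $B$ then generate a copy of $\M\,\overline\otimes\,B$ in $\M^\omega$. Put
$$u_i=\sum_kv_k\otimes p_{ik},\qquad X_i=u_ixu_i^*-y_0.$$
Then $X_i\in\M\otimes A_i$, $\|X_i\|\leq2$, and $(\mathrm{id}\otimes\tau)(X_i)=0$.

We recall the usual estimate for such a sum. On $L^2(\M)\otimes L^2(B)$, let $Q_i$ be the projection onto the subspace corresponding to reduced words that begin with a letter from $A_i$. The $Q_i$ are mutually orthogonal, and $(1-Q_i)X_i(1-Q_i)=0$. Hence
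$$\sum_iX_i=\sum_iQ_iX_i+\sum_i(1-Q_i)X_iQ_i.$$
The terms of the first sum have orthogonal left supports, and those of the second have orthogonal right supports. So each sum has norm at most $2\sqrt K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:norm}]
A McDuff factor is not full, so the first equality follows from Theorem \ref{T:main}(1). The second follows from the quantitative statement, which we now prove. We may assume $\|x\|=1$. Let $y\in\Ow(x)$, $K=n^2$ and $\eta>0$.

By Mazur's theorem, $y$ is in the $\|\cdot\|_2$-closure of $\conv\U(x)$. Choose $y_0\in\conv\U(x)$ so close to $y$ that the spectral projection of $|y-y_0|$ for $(1/n,\infty)$ has trace less than $\eta/2$.

Represent the unitaries of Lemma \ref{L:free} by sequences of unitaries in $\M$. The corresponding errors form a sequence that represents an element of $\M^\omega$ of norm at most $4/n$. Taking a suitable term, we obtain $u_1,\dots,u_K\in\U(\M)$ such that the spectral projection of $|\frac1K\sum u_ixu_i^*-y_0|$ for $(5/n,\infty)$ has trace less than $\eta/2$.

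The supremum $q$ of these two projections satisfies \eqref{E:hyp} with $\eps=6/n$. Apply Proposition \ref{P:glue} with $L=n$, noting that $7(6/n+2/n)<57/n$.
\end{proof}

\begin{remark}
The McDuff property is used for the norm estimate only through Lemma \ref{L:free}. For an arbitrary $\text{II}_1$ factor, Proposition \ref{P:glue} reduces the Hiai--Nakamura problem to verifying \eqref{E:hyp} with $K$ independent of $\eta$. We do not know whether this is always possible.
\end{remark}

\begin{thebibliography}{HN}

\bibitem[AA]{AA}
C. A. Akemann and J. Anderson,
\emph{Lyapunov theorems for operator algebras},
Mem. Amer. Math. Soc. \textbf{94} (1991), no. 458.

\bibitem[AH]{AH}
H. Ando and U. Haagerup,
\emph{Ultraproducts of von Neumann algebras},
J. Funct. Anal. \textbf{266} (2014), 6842--6913.

\bibitem[A]{A}
W. Arveson,
\emph{The noncommutative Choquet boundary II: hyperrigidity},
Israel J. Math. \textbf{184} (2011), 349--385.

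\bibitem[B]{B}
I. D. Berg,
\emph{On approximation of normal operators by weighted shifts},
Michigan Math. J. \textbf{21} (1974), 377--383.

\bibitem[Ch]{Ch}
M.-D. Choi,
\emph{A Schwarz inequality for positive linear maps on $C^*$-algebras},
Illinois J. Math. \textbf{18} (1974), 565--574.

\bibitem[C1]{C1}
A. Connes,
\emph{Almost periodic states and factors of type $\text{III}_1$},
J. Funct. Anal. \textbf{16} (1974), 415--445.

\bibitem[C2]{C2}
A. Connes,
\emph{Classification of injective factors},
Ann. of Math. (2) \textbf{104} (1976), 73--115.

\bibitem[HN]{HN}
F. Hiai and Y. Nakamura,
\emph{Closed convex hulls of unitary orbits in von Neumann algebras},
Trans. Amer. Math. Soc. \textbf{323} (1991), 1--38.

\bibitem[M]{M}
A. Marrakchi,
\emph{Full factors, bicentralizer flow and approximately inner automorphisms},
Invent. Math. \textbf{222} (2020), 375--398.

\bibitem[O]{O}
A. Ocneanu,
Actions of Discrete Amenable Groups on von Neumann Algebras,
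Lecture Notes in Mathematics, vol. 1138, Springer-Verlag, Berlin, 1985.

\bibitem[PS]{PS}
M. Pichot and E. S\'eguin,
\emph{Separation theorems for bounded convex sets of bounded operators},
arXiv:2405.17614.

\bibitem[SS]{SS}
J. Shen and R. Shi,
\emph{Reducible operators in non-$\Gamma$ type $\text{II}_1$ factors},
arXiv:1907.00573.

\bibitem[S]{S}
D. Sherman,
\emph{Divisible operators in von Neumann algebras},
arXiv:math/0611364.

\bibitem[V]{V}
D. Voiculescu,
\emph{A strengthened asymptotic freeness result for random matrices with applications to free entropy},
Internat. Math. Res. Notices (1998), no. 1, 41--63.

\end{thebibliography}
\end{document}
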